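# The threshold theorem for SIR epidemics with random infectious periods on expanding networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an SIR epidemic started by one infective, the classical threshold law says that the probability of a major outbreak is the survival probability of the forward process, and that its relative size is the survival probability of the backward process. We determine when this law holds on general expanding networks with a local limit. Above the threshold, it holds on all networks with a given limit if and only if that limit has no *traps*. We prove that trees of cliques and quasi-transitive graphs have none. We also show that traps occur for every non-constant positive infectious period: there are bounded-degree expanders with the same local limit, one of which has major outbreaks while the other does not.

## 1. Introduction

### The model

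A *network* is a locally finite simple graph whose edges carry weights $w_e$ from a fixed finite subset of $(0,\infty)$. Weights can distinguish, for example, household contacts from other contacts. The infectious period $I$ takes values in $[0,\infty)$, with $P(I>0)>0$. Put $\phi(s)=Ee^{-sI}$.

The *data* of a vertex $u$ are a copy $I_u$ of $I$ and standard exponential variables $\xi_{uv}$, one for each neighbour $v$. All these variables are independent. For $\lambda>0$, the digraph $D_\lambda$ contains the arc $uv$ when $\xi_{uv}\le\lambda w_{uv}I_u$.

Let $C^+_\lambda(A)$ be the set of vertices reachable from $A$ in $D_\lambda$, and let $C^-_\lambda(A)$ be the set of vertices that reach $A$. Both contain $A$. Thus $C^+_\lambda(v)$ is the set ultimately infected from $v$, and $C^-_\lambda(v)$ is the susceptibility set of $v$. We write $C^{\pm,R}_\lambda$ when only paths of length at most $R$ are allowed. SCC means strongly connected component, and whp means with probability tending to one.

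Let $G_n$ be a network on $n$ vertices, where $n\to\infty$ along some sequence, and let $o_n$ be a uniform vertex. Call $(G_n)$ *admissible with limit $\mu$* if the following hold.

* **(L)** $(G_n,o_n)$ converges in the local weak sense to a rooted network $(G,o)$ with law $\mu$.
* **(E)** For each $\varepsilon>0$ there is $r$ such that, for large $n$, any two sets of at least $\varepsilon n$ vertices are within distance $r$.
* **(R)** Either the degrees are uniformly bounded, or there is $b<\infty$ with $P(I\le t)\le b\,P(t<I\le 2t)$ for all small $t>0$.

Under (L), condition (E) holds for the large-set expanders of bounded average degree of [2, 3]; see Section 2. The second alternative in (R) holds for exponential, gamma, Weibull and lognormal periods, and for any period bounded away from zero.

On the limit, put $\theta^\pm(\lambda)=P(|C^\pm_\lambda(o)|=\infty)$. Say that $(G_n)$ *obeys the threshold law with parameters $(\pi,z)$* if
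$$|C^+_\lambda(o_n)|/n\ \Longrightarrow\ (1-\pi)\delta_0+\pi\delta_z .$$
The classical prediction is $(\pi,z)=(\theta^+,\theta^-)$.

### Previous results

With random infectious periods, this prediction has been studied one random graph model at a time. Kenah and Robins [14] formulated it through $D_\lambda$. Ball, Sirl and Trapman [6] obtained the outbreak probability and the mean outbreak size for the configuration model with households, and suggested that their method might extend to other networks. Laws of large numbers for particular models appear in [7, 13].

The model-free theory began with percolation on expanders [5, 8, 15]. The strongest result I know is due to Alimohammadi, Borgs and Saberi [2, 3]: the threshold law holds on large-set expanders, away from the critical point, when **$I$ is constant**. Their proof couples the epidemic with undirected bond percolation. No such coupling exists for random $I$, even in the Markovian model.

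General periods are treated in [4], with a positive fraction of the population initially infected. Van der Hofstad and Pandey [11] characterise when a giant SCC has its locally predicted size, but their criterion is a global connectivity condition on the random digraph itself.

### New results

For a Borel set $W$ of rooted networks, let $W(G)=\{v:(G,v)\in W\}$. Define the *essential survival probabilities* and the threshold by
$$\rho^\pm(\lambda)=\lim_{\delta\downarrow0}\ \inf_{\mu(W)\le\delta}P\big(|C^\pm_\lambda(o)\setminus W(G)|=\infty\big),\qquad \lambda_c=\inf\{\lambda:\rho^+(\lambda)>0\}.$$
These depend only on $\mu$ and the law of $I$, and $\rho^\pm\le\theta^\pm$. Call $\mu$ *trap-free* at $\lambda$ if equality holds for both signs. Informally, a trap lets a cluster survive only by moving into ever rarer environments. To *vaccinate* a vertex is to delete its edges.

**Theorem 1.** Let $(G_n)$ be admissible with limit $\mu$.

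**(a)** Let $\lambda>\lambda_c$, and let $\mathcal S$ be the largest SCC of $D_\lambda$. Then $\rho^\pm>0$, there is $c>0$ with $|\mathcal S|\ge cn$ whp, and the second largest SCC has size $o_P(n)$. Moreover,
$$|C^+_\lambda(o_n)|=\mathbf 1\{o_n\in C^-_\lambda(\mathcal S)\}\,|C^+_\lambda(\mathcal S)|+o_P(n),\tag{1}$$
$$\rho^\pm-o_P(1)\le |C^\mp_\lambda(\mathcal S)|/n\le\theta^\pm+o_P(1).\tag{2}$$

**(b)** For each $\lambda\ne\lambda_c$, one can vaccinate $o(n)$ vertices so that the resulting sequence obeys the threshold law with parameters $(\rho^+,\rho^-)$. That sequence is again admissible with limit $\mu$.

**(c)** Let $\lambda>\lambda_c$. Every admissible sequence with limit $\mu$ obeys the threshold law with parameters $(\theta^+,\theta^-)$ if and only if $\mu$ is trap-free at $\lambda$. In that case
$$|\mathcal S|/n\to P\big(|C^+_\lambda(o)|=|C^-_\lambda(o)|=\infty\big)\quad\text{in probability}.$$

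A *tree of cliques* is a connected network in which every block is a complete graph with a single edge weight. Here a block is a bridge or a maximal 2-connected subgraph. All weighted trees are examples.

**Theorem 2.** The limit $\mu$ is trap-free at every $\lambda$ in each of these cases:

1. $G$ is almost surely a tree of cliques;
2. $\mu$ has finite support, for example when $G$ is a fixed quasi-transitive network;
3. $I$ is constant.

In these cases every admissible sequence obeys the threshold law with parameters $(\theta^+,\theta^-)$ at every $\lambda\neq\lambda_c$.

Case 3 recovers the theorem of [2, 3]. Case 1 needs no branching-process structure in the limit, and case 2 allows arbitrary short cycles.

The threshold law extends to random networks satisfying the hypotheses in probability, by conditioning and passing to almost surely convergent subsequences. It therefore covers the preferential attachment graphs and configuration models whose expansion and tree limits are recorded in [2]. Adding households preserves (E), and the limit of the model of [6] is a tree of cliques.

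**Theorem 3.** Let $I$ be positive and non-constant, let all weights equal 1, and let $\lambda_*>0$. There are bounded-degree expander sequences $G_n\subset G_n'$ that differ in $O(n^{1/3})$ edges, have the same local limit, and satisfy the following for all $\lambda$ in a neighbourhood of $\lambda_*$.

* On $G_n$, $|C^+_\lambda(o_n)|/n\to0$ in probability, although $\theta^+,\theta^->0$.
* On $G'_n$, $P(|C^+_\lambda(o_n)|\ge cn)\ge c$ for some $c>0$.

Thus, among positive infectious periods, the locality theorem of [2, 3] holds *only* for constant ones.

We make no claim at $\lambda=\lambda_c$, except that the threshold law is immediate whenever $\theta^+=0$.

### Method

The main new tool is the bootstrap of Section 3. If all small sets have much larger susceptibility sets, then a small increase of $\lambda$ raises the growth factor from $K$ to $K^{3/2}$. These increases are summable, so local growth becomes macroscopic.

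Twice we compare an explored cluster with a resampled configuration in order to find many places to sprinkle. This device goes back to Grimmett and Marstrand [10]; see also [12, 9].

## 2. Preliminaries

Local limits of finite networks, with or without marks, satisfy the mass-transport principle [1]:
$$E\sum_vF(G,o,v)=E\sum_vF(G,v,o)$$
for every nonnegative, measurable, isomorphism-invariant $F$. We also use three elementary facts.

**(F1)** *Given $r,\varepsilon$, there are $\Delta$ and $\delta>0$ such that, for large $n$ and any set $W$ with $|W|\le\delta n$, all but $\varepsilon n$ vertices have an $r$-ball that avoids $W$ and contains only vertices of degree at most $\Delta$.*

Indeed, by (L), all but $\varepsilon n/2$ balls satisfy the degree bound for a suitable $\Delta$. Each vertex lies in at most $(\Delta+1)^r$ of those balls. It follows from (F1) that vaccinating $o(n)$ vertices preserves admissibility and the limit.

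**(F2)** *The proportion of vertices satisfying a condition determined by a ball of fixed radius and its data converges in probability to the corresponding probability on $(G,o)$.*

This follows from (L) and Chebyshev's inequality.

**(F3)** *Given $0<\lambda'<\lambda$ and $\Delta$, there is $p>0$ such that any arc whose tail has degree at most $\Delta$ lies in $D_\lambda$ with probability at least $p$, conditionally on $D_{\lambda'}$ and all other arcs of $D_\lambda$.*

The out-arcs of different vertices are independent. At a vertex of degree at most $\Delta$ there are finitely many weight patterns, and each possible joint state of its out-arcs in $(D_{\lambda'},D_\lambda)$ has positive probability.

**Large-set expanders satisfy (E).** Assume (L) and bounded average degree. Suppose that, for each $\varepsilon$ and large $n$, every cut with both sides of size at least $\varepsilon n$ has at least $\alpha(\varepsilon)n$ edges, where $\alpha(\varepsilon)>0$.

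Choose $\Delta_n\to\infty$ so slowly that $\deg(o_n)\mathbf 1\{\deg(o_n)\le\Delta_n\}$ is uniformly integrable. The set $Z$ of vertices of degree above $\Delta_n$ has size $o(n)$, and so does its neighbourhood.

Suppose $A,B$ have size at least $\varepsilon n$ and distance greater than $r$. Some layer $\{v:d(v,A)=i+1\}$ with $0\le i<r$ has at most $n/r$ vertices. Every edge leaving $Z\cup\{v:d(v,A)\le i\}$ ends at a vertex outside $Z$ that is in this layer or adjacent to $Z$. For large $r$ and $n$ there are fewer than $\alpha(\varepsilon/2)n$ such edges, a contradiction.

An *$(r,\Delta)$-path* is a path of length at most $r$ whose vertices all have degree at most $\Delta$. Let $N_{r,\Delta}(U)$ be the set of vertices joined to $U$ by such a path.

**Lemma 4.** Given $\varepsilon>0$, there are $r,\Delta$ and $\delta,c>0$ such that the following hold for large $n$ and any $W$ with $|W|\le\delta n$.

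* If $|U|\ge\varepsilon n$, then all but $\varepsilon n$ vertices are joined to $U$ by an $(r,\Delta)$-path avoiding $W$.
* Any two sets of size at least $2\varepsilon n$ are joined by at least $cn$ vertex-disjoint such paths.

*Proof.* The first statement follows from (E) and (F1), each with $\varepsilon/2$. For the second, take $\varepsilon n$ paths between the sets with distinct starting points. Each vertex lies on at most $(\Delta+1)^r$ of them, so a greedy choice works. ∎

**Lemma 5.** Given $\lambda'<\lambda$, $r$, $\Delta$ and $\gamma>0$, there is $M$ with the following property. For any network, any vertex $v$, any $R\le\infty$ and any set $U$ determined by $D_{\lambda'}$,
$$P\big(|C^{\pm,R}_\lambda(v)\cap N_{r,\Delta}(U)|\ge M,\ \ C^{\pm,R+r}_\lambda(v)\cap U=\emptyset\ \big|\ D_{\lambda'}\big)\le\gamma .$$

*Proof.* Condition on $D_{\lambda'}$ and write $N_j=N_{j,\Delta}(U)$. Assign to each $x\in N_j\setminus N_{j-1}$ a neighbour $x'\in N_{j-1}$. Each vertex is assigned at most $\Delta$ times.

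Explore the cluster breadth-first, one arc at a time. When $x$ is processed, the arc between $x$ and $x'$ in the relevant direction is present with conditional probability at least $p$, by (F3). By comparison with a binomial variable, for each $M'$ there is $M''$, independent of $R$, such that
$$P\big(|C^{\pm,R}_\lambda(v)\cap N_j|\ge M'',\ |C^{\pm,R+1}_\lambda(v)\cap N_{j-1}|<M'\ \big|\ D_{\lambda'}\big)\le\gamma/r .$$
Apply this $r$ times, and note that $N_0\subset U$. ∎

Lemmas 4 and 5 give, uniformly over vertices $v$ and over sets $U$ of size at least $\varepsilon n$ determined by $D_{\lambda'}$,
$$P\big(|C^\pm_\lambda(v)|\ge\varepsilon n,\ C^\pm_\lambda(v)\cap U=\emptyset\ \big|\ D_{\lambda'}\big)\to0.\tag{3}$$

The next lemma transfers essential survival to the finite networks.

**Lemma 6.** Given $\lambda,\eta,\gamma>0$ and $k$, there is $R$ such that, for large $n$ and all deterministic sets $U_1,\dots,U_k$ of size at least $\eta n$,
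$$P\big(C^{\pm,R}_\lambda(o_n)\text{ meets every }U_i\big)\ge\rho^\pm(\lambda)-\gamma .$$

*Proof.* Omit the sign and $\lambda$. Choose $\delta>0$ with $2\sqrt\delta<\gamma/4$ and
$$\inf_{\mu(W)\le\sqrt\delta}P(|C(o)\setminus W(G)|=\infty)>\rho-\gamma/4 .$$
We claim that for each $M$ there is $R$ such that, for large $n$ and all sets $X_n$ with $|X_n|\le\delta n$,
$$P(|C^R(o_n)\setminus X_n|\ge M)\ge\rho-\gamma/2.\tag{4}$$

Otherwise, a subsequence of counterexamples $(G_n,X_n,o_n)$ with $R\to\infty$ converges locally to a marked network $(G,X,o)$. It satisfies $P(o\in X)\le\delta$ and
$$P(|C^R(o)\setminus X|\ge M)\le\rho-\gamma/2\quad\text{for every }R,$$
where the data are independent of $X$ given $G$.

Put $g(G,o)=P(o\in X\mid(G,o))$ and $W=\{g>\sqrt\delta\}$, so that $\mu(W)\le\sqrt\delta$. Let $Y=C^R(o)\setminus W(G)$. Let $F(G,o,v)$ be the expectation over the data of $\mathbf 1\{v\in Y\}/|Y|$, with $0/0=0$. Two applications of mass transport give
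$$E\frac{|Y\cap X|}{|Y|}=E\Big[\mathbf 1_{o\in X}\sum_vF(G,v,o)\Big]=E\Big[g(G,o)\sum_vF(G,v,o)\Big]=E\sum_vF(G,o,v)g(G,v)\le\sqrt\delta .$$
Hence $P(|C^R(o)\setminus X|\ge M)\ge P(|Y|\ge2M)-2\sqrt\delta$. For large $R$ this exceeds $\rho-\gamma/2$, a contradiction. This proves (4).

By Lemma 4, choose $r,\Delta$ so that the complement $X_n$ of $\bigcap_iN_{r,\Delta}(U_i)$ has size at most $\delta n$. Now combine (4) with Lemma 5, applied to each $U_i$ with error $\gamma/(2k)$. ∎

## 3. From local growth to a giant component

**Proposition 7.** Let $\lambda>\lambda_c$. There are $c,\delta>0$ such that, uniformly over deterministic sets $W_n$ of size at most $\delta n$, whp $D_\lambda-W_n$ has an SCC of size at least $cn$.

Fix $\lambda_c<\lambda_0<\lambda_1<\lambda_2<\lambda$.

### 3.1 Constants

There is $\kappa>0$ such that
$$1-\frac{\phi((t+\varepsilon)w)}{\phi(tw)}\ge\kappa\varepsilon\qquad(\lambda_0\le t<t+\varepsilon\le\lambda_1)\tag{5}$$
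whenever $w$ is the total weight of a nonempty set of edges at a vertex of some $G_n$.

To see this, it suffices to bound $-s\phi'(s)/\phi(s)$ below on the relevant range and integrate. This function is positive and continuous on $(0,\infty)$, which settles the bounded-degree case. Under the second alternative in (R), for large $s$,
$$E[e^{-sI};I\le1/s]\le be^2E[e^{-sI};I>1/s],$$
so $\phi(s)\le(1+be^2)E[sIe^{-sI}]$, as required. This is our only use of (R).

Put
$$K_0=K,\qquad K_{j+1}=K_j^{3/2},\qquad\varepsilon_j=\frac4{\kappa\sqrt{K_j}},\qquad\sigma=\sum_{j\ge0}\varepsilon_j .$$
Fix $K\ge16$ so large that $9\sigma\le\lambda_1-\lambda_0$. It is important that $K$ is fixed before the degree cutoff $\Delta$ below.

### 3.2 The bootstrap

Let $H$ be an induced subnetwork of $G_n$ with degrees at most $\Delta$, and let $L>0$. In this subsection all clusters are taken in $H$. Consider the property

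$\mathcal P_j(t,a,A)$: for all real $s\in[1,L/K_j^2]$ and all $T\subset V(H)$ with $|T|\ge s$,
$$P(|C^-_t(T)|<K_js)\le Ae^{-as}.$$

Let $q=\min\{e^{-1},\phi(\lambda_1\Delta w_{\max})\}$, where $w_{\max}$ is the largest weight. At any parameter up to $\lambda_1$, a vertex has no out-arc with probability at least $q$. Put $c_\Delta=1/(8\log(1/q))$.

**Lemma 8.** Assume $\mathcal P_j(t,a,A)$ with $0<a\le1$. Let $\lambda_0\le t\le t'\le\lambda_1-\varepsilon_j$ and $s\in[1,L/K_j^2]$. For any $T$, on the event $|C^-_{t'}(T)|\ge s$,
$$P\Big(|C^-_{t'+\varepsilon_j}(T)|<\sqrt{K_j}\,s\ \Big|\ C^-_{t'}(T)\Big)\le(A+1)\exp\big(-c_\Delta as/\sqrt{K_j}\big).$$

*Proof.* Condition on $C^-_{t'}(T)=C$. We may assume $|C|<K_js/2$. Let $\partial C$ be the outer vertex boundary of $C$, and put $\bar C=C\cup\partial C$.

The conditioning does not affect the data outside $\bar C$. For $u\in\partial C$, it says exactly that $u$ has no arc into $C$ in $D_{t'}$. Call $u$ *active* if it has such an arc in $D_{t'+\varepsilon_j}$. By (5), each $u\in\partial C$ is active with probability at least $4/\sqrt{K_j}$. These events are independent of each other and of the data outside $\bar C$.

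For $u\in\partial C$, let $J_u$ consist of $u$ and all vertices that reach $u$ by a $D_t$-path meeting $\bar C$ only at $u$. These sets are determined by the data outside $\bar C$. If $u$ is active, then $J_u\subset C^-_{t'+\varepsilon_j}(T)$.

Put $m=as/(2\log(1/q))$. Call the family $(J_u)$ *robust* if, whenever at most $m$ indices are discarded, the union of the remaining sets has at least $K_js/2$ elements.

*The family is likely to be robust.* Resampling the data in $\bar C$ produces a configuration with the unconditioned law. Suppose the family is not robust, and choose at most $m$ indices witnessing this. With probability at least $q^m$, none of those vertices has an out-arc after resampling. Any path to $C$ from outside $C$ first meets $\bar C$ at a vertex of $\partial C$ that has an out-arc. So in this case the resampled $C^-_t(C)$ has fewer than $K_js$ elements. By $\mathcal P_j$,
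$$P(\text{not robust})\le q^{-m}Ae^{-as}=Ae^{-as/2}.$$

*A robust family produces growth.* Put $\ell=\lceil K_js/(2m)\rceil\le K_js/m$. Choose disjoint sets $J_u'\subset J_u$, each of size at most $\ell$, with maximal total size. This total is at least $K_js/2$. That is clear if more than $m$ of the sets have size $\ell$. Otherwise discard the indices of those sets. By maximality every remaining $J_u$ is contained in $\bigcup_vJ'_v$, and robustness applies.

Thus $\sum_{u\text{ active}}|J_u'|$ is a sum of independent terms in $[0,\ell]$ with mean at least $2\sqrt{K_j}s$. By Chernoff's bound, it is less than $\sqrt{K_j}s$ with probability at most
$$\exp\big(-\sqrt{K_j}s/(4\ell)\big)\le\exp\big(-c_\Delta as/\sqrt{K_j}\big).$$
Adding the two error probabilities proves the lemma. ∎

**Lemma 9.** Assume $\mathcal P_0(\lambda_0,a_0,1)$ with $0<a_0\le1$. There is a function $\gamma(s)$, depending only on $a_0,K,\Delta$ and tending to $0$ as $s\to\infty$, such that
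$$P\big(|C^-_t(T)|\ge s,\ |C^-_{t+4\sigma}(T)|\le L/K^2\big)\le\gamma(s)$$
for all $T$, all $s\ge K^2$ and all $t\in[\lambda_0+\sigma,\lambda_0+5\sigma]$.

*Proof.* Put $t_j=\lambda_0+\sum_{i<j}\varepsilon_i$. Suppose $\mathcal P_j(t_j,a_j,A_j)$ holds, and let $1\le s\le L/K_{j+1}^2=L/K_j^3$. Use $\mathcal P_j$ to grow from size $s$ to size $K_js$. Since $K_js\le L/K_j^2$, Lemma 8 then grows this to $K_j^{3/2}s$. We obtain $\mathcal P_{j+1}(t_{j+1},a_{j+1},A_{j+1})$ with
$$a_{j+1}=a_j\min\{1,c_\Delta\sqrt{K_j}\},\qquad A_{j+1}=2A_j+1 .$$
Hence $A_j+1=2^{j+1}$. The sequence $a_j$ is eventually constant, so $a_*=\inf_ja_j>0$.

For $K^2\le x\le L/K^2$, let $j(x)$ be the largest $j$ with $K_j^2\le\min\{x,L/x\}$. Start from $s_0=s$ at parameter $t$. While $s_i\le L/K^2$, use Lemma 8 with index $j(s_i)$ to grow to size $s_{i+1}=s_i\sqrt{K_{j(s_i)}}$.

If $j(x)=j$, then $x$ or $L/x$ lies in $[K_j^2,K_j^3)$. Each index $j$ is therefore used at most four times, and the parameter increases by at most $4\sigma$ in total. Since $2^{j+1}\le K_j^2\le s_i$ for $j=j(s_i)$, step $i$ fails with probability at most $s_i\exp(-c_\Delta a_*s_i^{3/4})$. Finally $s_i\ge2^is$, so we may take
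$$\gamma(s)=\sum_{i\ge0}\ \sup_{x\ge2^is}x\exp(-c_\Delta a_*x^{3/4}).\qquad∎$$

### 3.3 Proof of Proposition 7

**Step 1: starting the bootstrap.** Put $\beta=\rho^+(\lambda_0)/2$ and $\eta=\beta/(5K)$. By Lemma 6 there is $R$ such that every set $T$ with $|T|\ge\eta n$ satisfies
$$E|C^{-,R}_{\lambda_0}(T)|=nP\big(C^{+,R}_{\lambda_0}(o_n)\text{ meets }T\big)\ge3\beta n/2 .$$

Choose $\Delta,\delta_0$ from (F1) for $R$ and $\beta/2$, and let $|W_n|\le\delta_0n$. Obtain $H_0$ by deleting $W_n$ and all vertices of degree above $\Delta$. Let $f(T)=E|C^{-,R}_{\lambda_0}(T)|$, computed in $H_0$. Then $f(T)\ge\beta n$ whenever $T\subset V(H_0)$ and $|T|\ge\eta n$.

We now remove a worst non-expanding set, a standard step in finding expanding subgraphs. Let $X\subset V(H_0)$ maximise $2K|X|-f(X)$ subject to $|X|\le2\eta n$. Comparison with the empty set gives $f(X)\le4K\eta n<\beta n$, so $|X|<\eta n$. Put $H=H_0-X$. It has at least $n/2$ vertices.

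For $T\subset V(H)$ with $|T|\le\eta n$, maximality gives
$$2K|T|\le f(T\cup X)-f(X)=E\big|C^{-,R}_{\lambda_0}(T)\setminus C^{-,R}_{\lambda_0}(X)\big| .$$
A vertex in this difference reaches $T$ within $R$ steps without visiting $X$. Hence $Z=|C^{-,R}_{\lambda_0}(T)|$, now computed in $H$, has mean at least $2K|T|$.

Put $B=(\Delta+1)^R$. The variable $Z$ depends on the data of at most $B|T|$ vertices, and each of them can change it by at most $B$. The bounded differences inequality gives $P(Z<K|T|)\le e^{-|T|/B^3}$. Applying this to subsets of size $\lceil s\rceil$ proves $\mathcal P_0(\lambda_0,B^{-3},1)$ with $L=K^2\eta n/2$.

**Step 2: many large clusters.** Continue to work in $H$. Fix an integer $k\ge K^2$ with $\gamma(k)\le1/2$. By Lemma 9, any set of $k$ vertices contains, with probability at least $1/2$, a vertex $y$ with
$$|C^-_{\lambda_0+5\sigma}(y)|\ge\eta n/(2k).$$
The expected number of such vertices is therefore at least $n/(4k)$.

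For fixed $s$, the number of vertices $y$ with $|C^-_{\lambda_0+5\sigma}(y)|\ge s$ has variance $O(n)$, so whp it is at least $n/(5k)$. By Lemma 9 and Markov's inequality, the probability that more than $n/(10k)$ of them have $|C^-_{\lambda_1}(y)|\le\eta n/2$ is at most $10k\gamma(s)$. Since $s$ is arbitrary, whp at least $n/(10k)$ vertices have $|C^-_{\lambda_1}(y)|>\eta n/2$.

From now on take clusters in $G_n-W_n$, and put $c_1=\eta/(40k)$. Whp there are at least $2c_1n^2$ pairs $(x,y)$ with $y\in C^+_{\lambda_1}(x)$. Hence both sets
$$V^\pm=\{v:|C^\pm_{\lambda_1}(v)|\ge c_1n\}$$
have at least $c_1n$ elements.

**Step 3: a large SCC.** We finish with the usual sprinkling along disjoint paths, as in [5]. By Lemma 4, for suitable $\delta\le\delta_0$, $r$, $\Delta'$ and $c_2>0$, any two sets of size at least $c_1n$ are joined by at least $c_2n$ disjoint $(r,\Delta')$-paths avoiding $W_n$.

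Given $D_{\lambda_1}$, take such paths from $V^-$ to $V^+$. By (F3), they are present in $D_{\lambda_2}$ independently, each with probability bounded below. So whp there is a set $Q$ of at least $cn$ vertices $v$ for which both $C^\pm_{\lambda_2}(v)$ have size at least $c_1n$.

Given $D_{\lambda_2}$ and $x,y\in Q$, take such paths from $C^+_{\lambda_2}(x)$ to $C^-_{\lambda_2}(y)$. The probability that none is present in $D_\lambda$ is exponentially small in $n$. By a union bound, whp $Q$ lies in one SCC of $D_\lambda-W_n$. ∎

## 4. Proof of Theorem 1

In Sections 4.1 and 4.2, fix $\lambda>\lambda'>\lambda_c$ and take $c,\delta$ from Proposition 7 at $\lambda'$. Let $V^\circ$ be the set of vertices whose 1-ball contains only vertices of degree at most $\Delta$. Choose $\Delta$ so that at most $\delta n/2$ vertices lie outside $V^\circ$.

A *core* of a digraph $D$ is an SCC of $D[V^\circ]$ with at least $cn$ vertices. There are at most $1/c$ cores, and whp $D_{\lambda'}$ has one.

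### 4.1 Uniqueness

Apply (3) with $v$ in one core of $D_{\lambda'}$ and $U$ another core. It shows that whp all these cores lie in a single SCC $\mathcal S$ of $D_\lambda$. By (3) again, for every $\varepsilon>0$,
$$P\big(|C^\pm_\lambda(o_n)|\ge\varepsilon n,\ C^\pm_\lambda(o_n)\cap\mathcal S=\emptyset\big)\to0.\tag{6}$$

Every vertex of another SCC of size at least $\varepsilon n$ satisfies this event for one of the signs. So whp there is no such SCC, and $\mathcal S$ is the largest. Counting pairs and using (6) gives
$$E|C^+_\lambda(o_n)\setminus C^+_\lambda(\mathcal S)|=E\big[|C^-_\lambda(o_n)|;\ C^-_\lambda(o_n)\cap\mathcal S=\emptyset\big]=o(n).$$
Together with (6), this proves (1).

Whp every $v\in C^\mp_\lambda(\mathcal S)$ has $|C^\pm_\lambda(v)|\ge cn$. The upper bound in (2) therefore follows from (F2).

### 4.2 Essential survival leads to the giant

We show that
$$P\big(C^\pm_\lambda(o_n)\text{ meets }\mathcal S\big)\ge\rho^\pm(\lambda)-o(1).\tag{7}$$

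Fix a sign, and write $C=C^\pm_\lambda(o_n)$ and $\bar C=C\cup\partial C$. Let $\mathcal B$ be the event that $C$ meets no core of $D_{\lambda'}$.

Given $C$, the data outside $\bar C$ have their original law. Resample the data in $\bar C$, and let $D'$ be the resulting digraph at parameter $\lambda'$. Then $D'$ has the law of $D_{\lambda'}$ and is independent of $C$. Put
$$\psi(C)=P(C\text{ misses some core of }D'\mid C).$$

Let $\mathcal A$ be the event that $D_{\lambda'}[V^\circ\setminus\bar C]$ has an SCC of size at least $cn$. By (F1), there is $\varepsilon>0$ such that $|C|\le\varepsilon n$ implies $|\bar C|\le\delta n/2$. Use Proposition 7 when $|C|\le\varepsilon n$, and (3) otherwise. This gives $P(\mathcal B\setminus\mathcal A)\to0$.

On $\mathcal A$, choose such an SCC $\Gamma$ by a fixed rule. Let $Y$ be the set of vertices that reach $\Gamma$ (for sign $+$), or are reached from $\Gamma$ (for sign $-$), in $D_{\lambda'}[V^\circ\setminus\bar C]$. Let $X$ be the set of vertices of $\bar C\cap V^\circ$ with a neighbour in $Y$. The set $X$ is determined by $C$ and the data outside $\bar C$.

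*If $X$ is large, then $\mathcal B$ is unlikely.* Let $U$ be the set of vertices that reach a core (for sign $+$), or are reached from a core (for sign $-$), in $D_{\lambda'}$. This set is determined by $D_{\lambda'}$, contains $Y$, and is disjoint from $C$ on $\mathcal B$. By the definition of $V^\circ$,
$$|C\cap N_{2,\Delta}(U)|\ge|X|/(\Delta+1).$$
Given $\gamma>0$, Lemma 5 therefore provides $M$ with $P(\mathcal A,\mathcal B,|X|>M)\le\gamma$.

*If $\psi(C)$ is small, then $X$ is likely to be large.* Suppose $C$ meets the core of $D'$ that contains $\Gamma$.

* For sign $+$, take a path in $D'[V^\circ]$ from $C$ to $\Gamma$. Its last vertex in $\bar C$ lies in $X$.
* For sign $-$, take a path in $D'[V^\circ]$ from $\Gamma$ to $C$. Its first vertex in $\bar C$ lies in $X\setminus C$.

In either case some vertex of $X$ has an out-arc in $D'$. With $q=\phi(\lambda\Delta w_{\max})$, it follows that
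$$q^MP(\mathcal A,\ |X|\le M\mid C)\le\psi(C).$$

Combining these estimates gives $P(\mathcal B,\ \psi(C)\le\gamma q^M)\le2\gamma+o(1)$. Now take $k$ independent copies of $D'$, independent of $C$, and apply Lemma 6 to their at most $k/c$ cores. We obtain
$$\rho^\pm-o(1)\le E(1-\psi(C))^k\le P(\mathcal B^c)+2\gamma+o(1)+(1-\gamma q^M)^k .$$
Let $n\to\infty$, then $k\to\infty$, then $\gamma\to0$. This proves (7).

### 4.3 Vaccination and conclusion

Fix any $\lambda\ne\lambda_c$ and any $j\ge1$. Choose a Borel set $W$ with $\mu(W)\le1/j$ such that, for both signs,
$$P(|C^\pm_\lambda(o)\setminus W(G)|=\infty)\le\rho^\pm+1/j .$$
There is then $k_j$ such that, after vaccinating $W(G)$, we have $P(|C^\pm_\lambda(o)|>k_j)\le\rho^\pm+2/j$.

Approximate $W$ in $\mu$-measure by a set $W'$ determined by a ball of finite radius. By mass transport, as in (F1), the probability that the $k_j$-ball of $o$ meets $(W\triangle W')(G)$ tends to zero with $\mu(W\triangle W')$. We may therefore arrange that $\mu(W')\le2/j$ and that the preceding bound holds for $W'$ with $3/j$ in place of $2/j$.

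Vaccinate $W'(G_n)$, and let $j=j(n)\to\infty$ slowly. By (F2), this vaccinates $o(n)$ vertices, and afterwards
$$\#\{v:|C^\pm_\lambda(v)|>\sqrt n\}\le(\rho^\pm+o_P(1))n.\tag{8}$$
If $\lambda<\lambda_c$, then $\rho^+=0$ and (b) follows.

Let $\lambda>\lambda_c$. The vaccinated sequence is admissible with limit $\mu$, so Sections 4.1 and 4.2 apply to its giant SCC $\mathcal S'$. In the vaccinated network, $|C^\mp_\lambda(\mathcal S')|/n$ has mean at least $\rho^\pm-o(1)$ by (7), and is at most $\rho^\pm+o_P(1)$ by (8). So it converges in probability to $\rho^\pm$. With (1), this proves (b).

Since $\mathcal S'$ has linear size, $\rho^\pm>0$. By uniqueness $\mathcal S'\subset\mathcal S$ whp, which gives the lower bound in (2) and completes (a).

The equivalence in (c) follows from (a) and (b). In the trap-free case, $C^\mp_\lambda(\mathcal S)$ differs from $\{v:|C^\pm_\lambda(v)|\ge k\}$ in at most
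$$\big(P(k\le|C^\pm_\lambda(o)|<\infty)+o_P(1)\big)n$$
vertices. Since $\mathcal S=C^+_\lambda(\mathcal S)\cap C^-_\lambda(\mathcal S)$, the formula for $|\mathcal S|$ follows from (F2) on letting $k\to\infty$. ∎

## 5. Proof of Theorem 2

It suffices to prove trap-freeness. The threshold law then follows from Theorem 1(c) above $\lambda_c$, and from $\theta^+=0$ below it.

**Finite support.** Every set $W$ of sufficiently small measure is null. By mass transport, $W(G)$ is then almost surely empty. This proves case 2.

For the other cases, fix a Borel set $W$ and put $U=V(G)\setminus W(G)$. Since $P(U=\emptyset)\le\mu(W)$, it suffices to prove the following.

$(*)$ *Almost surely, if $U\ne\emptyset$ and $C^\pm_\lambda(o)$ is infinite, then it contains infinitely many vertices of $U$.*

**Lemma 10.** Consider independent bond percolation on $G$, with edge probabilities given by a measurable isomorphism-invariant rule. Suppose that, for each $\Delta$, these probabilities are bounded away from zero on edges whose endpoints have degree at most $\Delta$. Then almost surely on $\{U\ne\emptyset\}$, every infinite cluster contains infinitely many vertices of $U$.

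*Proof.* An infinite cluster cannot meet an invariantly defined set in a finite nonzero number of vertices. Otherwise, let each vertex of the cluster spread unit mass over that intersection, contradicting mass transport.

An infinite cluster meets $N_{r,\Delta}(U)$ for some $r,\Delta$, and so meets it infinitely often. The cluster of a vertex has the same law as its out-cluster when the two orientations of each edge are sampled independently. The proof of Lemma 5 therefore shows that the cluster almost surely meets $U$. It then meets $U$ infinitely often. ∎

**Constant period.** Here each of $C^\pm_\lambda(o)$ has the law of such a bond percolation cluster, so $(*)$ holds. This proves case 3.

**Trees of cliques.** Fix $(G,o)$. Each $v\ne o$ has a unique neighbour closer to $o$, called its parent. This defines a rooted spanning tree $\mathcal T$. Let $G_v$ be the subnetwork induced by $v$ and its descendants.

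For a block $b$, let $q_b$ be the probability that one given vertex of $b$ reaches another within $b$. By symmetry it does not depend on the ordered pair. With $w_{\min}$ the smallest weight,
$$q_*:=1-\phi(\lambda w_{\min})\le q_b<1 .$$
Define a *reference* bond percolation by giving the edges of $b$ the common probability in $(0,1)$ that makes the connection probability within $b$ equal to $q_b$. Lemma 10 applies to it.

Consider any of the three models: forward, backward or reference. Let $C_v$ be the cluster of $v$ in $G_v$. It is determined by

* the data of $G_v$, in the forward model;
* the data of $G_v-v$, in the backward model;
* the edges of $G_v$, in the reference model.

For an ancestor $u$ of $v$, the event $\{v\in C_u\}$ is determined by the complementary variables. Hence $P(v\in C_u)$ is the product of the $q_b$ along the path from $u$ to $v$.

Let $P_{\rm ind}$ be independent percolation on $\mathcal T$, where a tree edge in block $b$ is kept with probability $q_b$. We claim that, in all three models and for all $A\subset V(G_v)$,
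$$\tfrac12q_*^2\,P_{\rm ind}(v\leftrightarrow A)\le P(C_v\text{ meets }A)\le P_{\rm ind}(v\leftrightarrow A).\tag{9}$$
We may assume that $A$ is finite, that $v\notin A$, and that no element of $A$ descends from another.

The upper bound is a comparison of Kuulasmaa's type [16]. All connection events are increasing in the independent variables $I_u$ and $-\xi_{uu'}$, or in the edge states. Harris's inequality gives
$$P(C_v\text{ misses }A)\ge\prod_{x\text{ child of }v}\big(1-P(x\in C_v)P(C_x\text{ meets }A)\big),$$
and induction finishes the argument.

For the lower bound, put $\tau(y)=P(y\in C_v)$, and let $y\wedge z$ be the last common ancestor of $y$ and $z$. For distinct $y,z\in A$, let $y',z'$ be the children of $y\wedge z$ in their directions. The events $\{y\wedge z\in C_v\}$, $\{y\in C_{y'}\}$ and $\{z\in C_{z'}\}$ are independent. Hence
$$P(y,z\in C_v)\le q_*^{-2}\,\tau(y)\tau(z)/\tau(y\wedge z),$$
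which also holds for $y=z$. For a probability measure $\nu$ on $A$, put
$$\mathcal E(\nu)=\sum_{y,z}\nu(y)\nu(z)/\tau(y\wedge z).$$
The second moment method applied to $\sum_y\nu(y)\mathbf 1\{y\in C_v\}/\tau(y)$ gives $P(C_v\text{ meets }A)\ge q_*^2/\mathcal E(\nu)$. Lyons's theorem [17] on independent percolation on trees states that $P_{\rm ind}(v\leftrightarrow A)\le2/\min_\nu\mathcal E(\nu)$. This proves (9). Taking $A$ to be a distant generation shows that (9) also holds for survival.

Now let $U\neq\emptyset$. In the reference model, $C_v$ is an entire cluster whenever the edges from $v$ to the outside of $G_v$ are closed. This has positive probability and is independent of $C_v$. So by Lemma 10, an infinite $C_v$ almost surely meets $U$. Using (9) to pass to the reference model and back, we get, in the forward and backward models,
$$P(C_v\text{ meets }U)\ge c_0P(|C_v|=\infty),\qquad c_0=q_*^4/4.\tag{10}$$

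Let $\mathcal F_k$ be generated by the data of the vertices of depth at most $k$. Let $S=\{|C_o|=\infty\}$, and let $Y_k$ be the event that $C_o$ meets $U$ at depth at least $k$. We show that
$$P(Y_k\mid\mathcal F_k)\ge q_*c_0\,P(S\mid\mathcal F_k).\tag{11}$$
We use the inequality $1-\prod(1-cs_i)\ge c\,(1-\prod(1-s_i))$, valid for $c,s_i\in[0,1]$.

In the backward model, $\mathcal F_k$ determines the depth-$k$ vertices $x$ of $C_o$. Their clusters $C_x$ are independent of each other and of $\mathcal F_k$. So (10) gives (11).

In the forward model, consider the blocks whose top vertex has depth $k$, lies in $C_o$, and sends an arc into the block. This collection is determined by $\mathcal F_k$. The clusters $C_x$ of the other vertices of these blocks are independent of each other and of $\mathcal F_k$. On $S$, one of them is infinite.

In one such block, let $a$ receive an arc from the top vertex. Condition on the data of $G_x$ for all the remaining non-top vertices $x$. If one of their clusters $C_x$ meets $U$, then the arc $ax$ is present with probability at least $q_*$. Otherwise, $C_a$ meets $U$ with its unconditional probability. So $C_o$ meets $U$ through this block with at least $q_*$ times the probability that one of the block's clusters meets $U$. Different blocks are conditionally independent, and (11) follows from (10).

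For $k\ge j$ we have $Y_k\subset Y_j$. Letting $k\to\infty$ in (11), Lévy's zero–one law gives $\mathbf 1_{Y_j}\ge q_*c_0\mathbf 1_S$ almost surely, for every $j$. This is $(*)$. ∎

## 6. Proof of Theorem 3

### 6.1 Random periods create one-way links

A *gadget* is a finite connected graph with two terminals. Whether infection passes through it from one terminal to the other does not depend on the data of the exit terminal. Passage probabilities therefore multiply along gadgets in series.

The *diamond* has vertices $a,b,x,y$ and all edges except $xb$. Let $f$ be its passage probability from $a$ to $b$, and $g$ that from $b$ to $a$. Put $Q=e^{-\lambda I}$, $m_k=EQ^k$ and $p=1-m_1$. Conditioning on the period of the entrance vertex gives
$$1-f=E\big[Q\big(m_1+pQ(m_1+pQ)\big)\big]=m_1^2+pm_1m_2+p^2m_3,$$
$$1-g=m_2+(m_1-m_2)(m_1^2+pm_2).$$
Subtracting,
$$f-g=p\Big(E[Q^2(1-Q)]\,E[1-Q]-\big(E[Q(1-Q)]\big)^2\Big)>0 .$$
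The inequality is Cauchy–Schwarz, and it is strict because $Q\in(0,1)$ is not constant. For example, when $I$ is standard exponential and $\lambda=1$, we get $f=87/144$ and $g=86/144$.

Take $\lambda=\lambda_*$. Join two terminals by $N=\lfloor(fg)^{-\ell/2}\rfloor$ parallel strands, each consisting of one edge followed by $\ell$ diamonds in series. As $\ell\to\infty$:

* forward passage fails with probability $E\big(1-(1-Q)f^\ell\big)^N\to0$;
* backward passage has probability at most $Ng^\ell\to0$.

Fix $\ell$ so that the forward probability exceeds $0.9$ and the backward probability is below $1/256$. Call this gadget a *diode*. By continuity, both bounds hold for all $\lambda$ in a bounded open interval $\Lambda$ containing $\lambda_*$.

### 6.2 The networks

For $0\le j\le m$, a *junction of level $j$* is a pair of words
$$(x,y)\in\{1,\dots,8\}^{m-j}\times\{0,1\}^j .$$
For $j<m$, link $(x,y)$ to $(x^-,y0)$ and $(x^-,y1)$, where $x^-$ is $x$ without its last letter. This is a finite piece of a Diestel–Leader graph. Each junction has at most two links upwards and eight downwards.

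Build $G_n$ as follows.

1. Take two copies $F^\uparrow$ and $F^\downarrow$ of this graph. Replace their links by diodes, pointing upwards in $F^\uparrow$ and downwards in $F^\downarrow$.
2. At each junction of level $j$, root a complete binary tree of depth $j$. Give all vertices of this tree level $j$. A junction of level 0 is its own leaf.
3. Put a 3-regular expander on the set of all leaves.
4. Replace each tree edge and each expander edge by a path of length $L$, where $128p^L\le1/8$ throughout $\Lambda$.

The junctions and original tree vertices form the *skeleton*. Its links are gadgets, namely diodes and paths. Obtain $G_n'$ by adding $2^m$ edges that join corresponding level-$m$ junctions of $F^\uparrow$ and $F^\downarrow$.

There are at most $4\cdot8^m2^{-j}$ skeleton vertices of level $j$. Hence $n\asymp8^m$, and $O(n^{1/3})$ edges were added. Degrees are bounded, so along a subsequence $G_n$ and $G_n'$ have a common local limit.

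To check expansion, let each vertex send unit mass to a terminal of a gadget containing it, and from there down the binary tree, splitting evenly at each branching. By summing a geometric series, each edge carries $O(1)$ mass and each leaf receives $O(1)$.

Let $S$ be a vertex set containing at most half of the leaves, and let $e(S)$ be the number of edges leaving it. By step 3, $S$ contains $O(e(S))$ leaves. The mass sent from $S$ either ends at one of these leaves or crosses an edge leaving $S$. So $|S|=O(e(S))$. This applies to one side of every cut, so $G_n$ and $G_n'$ are expanders.

### 6.3 No major outbreak on $G_n$

Let $h(v)$ be the height of a skeleton vertex in its binary tree, so that leaves have height 0. Put $\Phi(v)=4^{-h(v)}$ on the trees of $F^\uparrow$ and $\Phi(v)=32^{h(v)}$ on the trees of $F^\downarrow$. Let $\Pi(u,v)$ be the passage probability of the gadget from $u$ to $v$.

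In the sum $\sum_v\Pi(u,v)\Phi(v)/\Phi(u)$:

* diodes in $F^\uparrow$ contribute at most $2/4+8\cdot4/256=5/8$;
* diodes in $F^\downarrow$ contribute at most $8/32+2\cdot32/256=1/2$;
* the at most four paths at $u$ contribute at most $4\cdot32p^L\le1/8$.

So $\Pi\Phi\le\frac34\Phi$. Summing over self-avoiding skeleton paths gives
$$E\sum_{v\in C^+_\lambda(u)\cap\text{skeleton}}\Phi(v)\le4\Phi(u).$$

Thus a skeleton vertex of level at most $J$ infects, on average, at most $4\cdot128^J$ skeleton vertices of level at most $J$. Only $O(2^{-J}n)$ vertices lie in gadgets with a terminal of level above $J$. Every infected vertex lies in a gadget that contains the seed or has an infected terminal. Hence, for every $J$,
$$E|C^+_\lambda(o_n)|=O(2^{-J}n)+O(128^J).$$
Therefore $E|C^+_\lambda(o_n)|=o(n)$.

### 6.4 Major outbreaks on $G_n'$

Fix level-0 junctions $u\in F^\uparrow$ and $u'\in F^\downarrow$. The junctions above them form binary trees $(u_y)$ and $(u'_y)$, indexed by binary words $y$ of length at most $m$.

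Declare $yi$ a child of $y$ if both diodes $u_y\to u_{yi}$ and $u'_{yi}\to u'_y$ are passed. The offspring of $y$ depend only on the data of $u_y$, $u'_{y0}$, $u'_{y1}$ and the interiors of four diodes. These vertex sets are disjoint for different $y$. We therefore have a Galton–Watson process with mean at least $2(0.9)^2>1$.

It reaches generation $m$ with probability bounded below, uniformly in $m$. Given that it does, the added edge at a surviving word transmits with probability $p$. So $P(u'\in C^+_\lambda(u))$ is bounded below.

There are $8^{2m}\asymp n^2$ pairs $(u,u')$. Hence, for some $c>0$,
$$E|C^+_\lambda(o_n)|=E|C^-_\lambda(o_n)|\ge2cn .$$
It follows that $P(|C^\pm_\lambda(o_n)|\ge cn)\ge c$, and therefore $\theta^\pm\ge c$ for the common limit. ∎
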